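\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Wv}{W_{\mathrm{vac}}}
\newcommand{\exc}{\operatorname{exc}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lem}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An explicit formula for the grain boundary energy]{The charge dependent hard-sphere model: An explicit formula for the grain boundary energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreutz and Ziereis have shown that a planar system of charged sticky hard spheres is described, at the scale of surface energies, by an interfacial functional on polycrystals. The density of this functional is defined by an asymptotic cell formula, and its value between grains with a rational misorientation was left open. We determine it for every misorientation, translation misfit, and interface normal. The density is always crystalline: it is the support function of a polygon given by an explicit finite list of inequalities. Apart from finitely many misfits per angle, this reduces to a closed formula in terms of a Klein polygon of the coincidence site lattice. As consequences, we identify exactly the pairs of grains whose interface is cheaper than two free surfaces, we show that the largest gain is $\Sigma^{-1/2+o(1)}$ in the coincidence index $\Sigma$, and we raise the lower bound for misoriented grains from one half to the optimal two thirds of the energy of two free surfaces. The proof rests on an exact reduction of the off-lattice cell problem to a shortest path problem without hard-core constraints.
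\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The {\it crystallization problem} \cite{BlancLewin} asks why particles at low temperature arrange themselves periodically. Real solids are usually periodic only piecewise. They consist of grains, and their excess energy is stored in the boundaries between these grains. In materials science, boundaries of unusually low energy have long been associated with misorientations for which the two lattices share a sublattice, the {\it coincidence site lattice} \cite{BrokmanBalluffi}, and they are described as sequences of a few structural units \cite{SuttonVitek}. In this article we compute the grain boundary energy exactly in an atomistic model without a reference lattice, and we find both features.

\medskip

For the sticky disc potential, crystallization of ground states was proved in \cite{HeitmannRadin}. Compactness of low-energy polycrystals was obtained in \cite{DeLucaNovagaPonsiglione}, and their $\Gamma$-limit was derived by Friedrich, Kreutz, and Schmidt \cite{FKS}. In \cite{KZgeneral}, a class of interactions in any dimension is treated which is so rigid that every grain boundary costs as much as two free surfaces. For two species of opposite charge, crystallization in the square lattice was proved in \cite{FriedrichKreutz}. The corresponding polycrystals are the subject of the recent work \cite{KZ} by Kreutz and Ziereis, which is our starting point.

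\medskip

In the model of \cite{KZ}, atoms in the plane carry charges $\pm1$. Opposite charges keep a distance of at least $1$, equal charges keep a distance of at least $\sqrt2$, and every pair of opposite charges at distance exactly $1$ contributes the energy $-1$. After subtracting the bulk energy and rescaling, the $\Gamma$-limit is an interfacial energy. Its density $\varphi(z^+,z^-,\nu)$ depends on the rotated and translated square lattices $z^\pm$ on the two sides of an interface and on the normal $\nu$. Let $\varphi_0$ be the sum of the solid-vacuum densities of the two lattices. By \cite[Theorem~2.5]{KZ},
\begin{align}\label{eq:known}
\tfrac12\varphi_0\le\varphi\le\varphi_0\,,
\end{align}
and $\varphi=\varphi_0$ unless the relative rotation is rational and the misfit lies on a finite union of circles. In the remaining cases, where the grains can adhere to each other, the value of $\varphi$ is not known. The complete characterization of $\varphi$ is singled out in \cite[Section~2]{KZ} as a difficult problem and is left open there.

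\medskip

Our main result solves this problem (Theorem~\ref{thm:formula}). We show that $\varphi(z^+,z^-,\cdot)$ is the support function of an explicit polygon, and we give rates of convergence for the cell formula. Theorem~\ref{thm:properties} collects the consequences. The necessary condition for $\varphi\neq\varphi_0$ found in \cite{KZ}, namely a rational rotation together with a pair of touching atoms of opposite charge, is also sufficient. The largest gain $\varphi_0-\varphi$ is then $\Sigma^{-1/2+o(1)}$, whereas the proof of \cite[Lemma~7.2]{KZ} gives an upper bound of order $\Sigma^{-1/10}$. For all but finitely many misfits per angle, $\varphi$ has a closed form. Finally, the constant $\frac12$ in \eqref{eq:known} is attained only by parallel lattices. For all other pairs it can be replaced by $\frac23$, and this is optimal.

\medskip

Let us describe the proof. We call a bond between the two lattices a {\it contact}, and we assign to a sequence of contacts a cost which ignores the hard-core constraints. For the lower bound, we start from the idea of \cite{FKS,KZ} to isolate two maximal grains and to apply Euler's formula to the remaining atoms. This count fails for one local pattern, which is removed in \cite[Lemma~6.3]{KZ} by modifying a minimizer. We show instead that each occurrence of the pattern forces a detour in the boundary of a grain, and that the detour pays for it.

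The main difficulty is the upper bound, since a cheap sequence of contacts might force the grains to overlap. We prove that this cannot happen if the sequence is {\it taut}, which means that its cost increases whenever consecutive contacts are deleted. In a taut sequence, neighboring contacts span convex polygons without acute angles. Together with the unit squares of the two grains these polygons tile the plane, and the vertices of such a tiling satisfy the hard-core constraints automatically. What remains is a shortest path problem on a periodic graph, which we make finite by a decomposition into cycles, as for stable norms of graphs \cite{Balacheff}. Crystallinity is also known for periodic ferromagnetic spin systems of finite range \cite{ChambolleKreutz}. That result does not apply here, as the atoms are not confined to a lattice and contacts enter with a negative sign.

\medskip

Section~\ref{sec:2} contains the setting and the main results. They are proved in Section~\ref{sec:3} from three propositions whose proofs are postponed. Section~\ref{sec:4} collects auxiliary lemmas. The lower bound for the cell problem is shown in Section~\ref{sec:5}, taut sequences are analyzed in Section~\ref{sec:6}, and the upper bound follows in Section~\ref{sec:7}.

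\section{Setting and Main Results}\label{sec:2}

\subsection*{Notation}
We identify $\R^2$ with $\mathbb C$ and put $\nu^\perp=-i\nu$. For $\nu\in\Sph$, the half-open square with center $o$, side length $T$, and sides parallel to $\nu$ and $\nu^\perp$ is denoted by $Q^\nu_T(o)$. We write $|\cdot|_1$ and $|\cdot|_\infty$ for the $\ell^1$- and the $\ell^\infty$-norm, and $[x;y]$ for a segment.

\subsection*{Configurations and atomistic energy}
An {\it atom} is a point of $\R^2$ with a charge $\pm1$. Inclusions and intersections of sets of atoms always respect charges. Let $\cX$ be the class of sets of atoms in which any two atoms have distance at least $1$, and at least $\sqrt2$ if their charges agree. Two atoms are {\it bonded}, or {\it neighbors}, if they have distance $1$ and opposite charges. For $X\in\cX$ and $A\subset\R^2$ the normalized energy is
\begin{align*}
E(X,A)=\frac12\sum_{x\in X\cap A}(4-\deg x)\,,
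\end{align*}
where $\deg x$ is the number of neighbors of $x$ in $X$.

\subsection*{The two lattices}
Give $k\in\Z^2$ the charge $(-1)^{k_1+k_2}$. As in \cite{KZ}, the triple $z=(\theta,\tau,1)$ stands for the charged lattice $e^{i\theta}(\Z^2+\tau)$. Throughout the paper we fix $z^\pm=(\theta^\pm,\tau^\pm,1)$ whose charged lattices $\cL^+$ and $\cL^-$ are different. We set $\Lambda^\pm=e^{i\theta^\pm}\Z^2$, denote by $D^\pm$ the four unit vectors of $\Lambda^\pm$, and let $D=D^+\cup D^-$. The rays spanned by $D$ divide the plane into open {\it sectors}. We define
\begin{align*}
\|v\|_\pm=|e^{-i\theta^\pm}v|_1\,,\qquad \varphi_0(v)=\tfrac12\big(\|v\|_++\|v\|_-\big)\,.
\end{align*}
The norm $\varphi_0$ is invariant under $v\mapsto iv$ and is linear on each sector. It is the support function of
\begin{align*}
\Wv=e^{i\theta^+}[-\tfrac12,\tfrac12]^2+e^{i\theta^-}[-\tfrac12,\tfrac12]^2=\{\xi\colon\langle\xi,n\rangle\le\varphi_0(n)\text{ for all }n\in D\}\,.
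\end{align*}

The {\it coincidence site lattice} is $\Lambda=\Lambda^+\cap\Lambda^-$. We call the misorientation {\it rational} if $\Lambda\ne\{0\}$. In this case, see for instance \cite{Baake}, $e^{i(\theta^+-\theta^-)}$ is a power of $i$ times $\alpha/\bar\alpha$, where $\alpha,\bar\alpha\in\Z[i]$ are coprime, and
\begin{align}\label{eq:CSL}
\Lambda=e^{i\theta^-}\alpha\,\Z[i]\,,\qquad \Lambda^++\Lambda^-=e^{i\theta^-}\bar\alpha^{-1}\Z[i]\,.
\end{align}
The {\it coincidence index} $\Sigma=|\alpha|^2$ equals $1$ if $\Lambda^+=\Lambda^-$ and is at least $5$ otherwise. It follows from \eqref{eq:CSL} that $\Sigma D\subset\Lambda$, and that the bisector of each sector contains a vector of $\Lambda$ of length $\sqrt\Sigma$ or $\sqrt{2\Sigma}$.

\subsection*{The cell formula}
We call $X\in\cX$ {\it admissible} for $Q^\nu_T(o)$ if, within the closure of $Q^\nu_{T+10}(o)\setminus Q^\nu_{T-10}(o)$, it coincides with $\cL^\pm$ where $\pm\langle x-o,\nu\rangle\ge10$ and is empty where $|\langle x-o,\nu\rangle|<10$. We always assume $T\geq100$, and we set
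\begin{align}\label{eq:cell}
\mu_T(\nu,o)=\min\{E(X,Q^\nu_T(o))\colon X\text{ admissible}\}\,,\qquad \varphi(\nu)=\lim_{T\to\infty}\frac1T\mu_T(\nu,o)\,.
\end{align}
We extend $\varphi$ to $\R^2$ by positive $1$-homogeneity. After rescaling, $\varphi(\nu)$ is the density $\varphi(z^+,z^-,\nu)$ of \cite[Proposition~2.2]{KZ}. By \cite[Theorem~2.3]{KZ}, the energies $\varepsilon E(\varepsilon^{-1}X,\R^2)$ $\Gamma$-converge, with respect to the $L^1_{\rm loc}$-convergence of the associated piecewise constant fields $f$ of local lattices, to
\begin{align}\label{eq:Gamma}
\int_{J_f}\varphi(f^+,f^-,\nu_f)\,\mathrm d\mathcal H^1\,,
\end{align}
where the density between $(\theta,\tau,1)$ and vacuum is $\frac12|e^{-i\theta}\nu|_1$. Thus \eqref{eq:cell} is the only part of \eqref{eq:Gamma} which is not explicit. Our proofs do not use these results. In particular, they show anew that the limit in \eqref{eq:cell} exists.

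\subsection*{Contacts and chains}
The {\it cell} of $x\in\cL^\pm$ is the unit square with center $x$ and sides parallel to $D^\pm$. The sides of the cells form the {\it dual grid} of $\cL^\pm$. A {\it dual path} is an oriented walk $\gamma$ in this grid, and $|\gamma|$ is its number of steps.

A {\it contact} is a bonded pair $b=(x,y)\in\cL^+\times\cL^-$, and its {\it direction} is $u(b)=x-y\in\Sph$. Let $U$ be the set of all directions of contacts. A vector $g\in\Lambda$ has the parity of $|g|^2$ in both lattices. Hence the contacts with direction $u(b)$ are exactly the translates $b+g$ with $g\in\Lambda$.

A side of the cell of $x$ {\it faces} a point $a$ if its outer normal $n$ satisfies $\langle n,a-x\rangle>0$. Let $\pi^+(b)$ be the dual path formed by the sides of the cell of $x$ which face $y$, oriented counterclockwise around $x$. Let $\pi^-(b)$ be formed by the sides of the cell of $y$ which face $x$, oriented clockwise around $y$. Thus $\pi^\pm(b)$ has one step if $u(b)\in D^\pm$, and two steps otherwise. We denote its initial point by $s^\pm(b)$ and its terminal point by $t^\pm(b)$. The {\it cost} of passing from $b$ to a contact $b'$ is
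\begin{align}\label{eq:cost}
w(b,b')=\frac12\sum_\pm\Big(|\pi^\pm(b)|+\|s^\pm(b')-t^\pm(b)\|_\pm\Big)-1\,.
\end{align}

\begin{definition}\label{def:chain}
Let the misorientation be rational. A {\it chain} $c$ consists of $m=m(c)\ge1$, a period $v=v(c)\in\Lambda$, and contacts $b_j=(x_j,y_j)$, $j\in\Z$, with $b_{j+m}=b_j+v$. Its cost is $w(c)=\sum_{j=1}^mw(b_j,b_{j+1})$. The chain is {\it elementary} if $u(b_1),\dots,u(b_m)$ are pairwise distinct and $|x_{j+1}-x_j|\le10\Sigma$ for all $j$.
\end{definition}

By \eqref{eq:CSL} the set $U$ is finite. So there are only finitely many elementary chains, up to translations by $\Lambda$.

\subsection{Main Results}
The first theorem evaluates \eqref{eq:cell}, and hence \eqref{eq:Gamma}, in all cases.

\begin{Theorem}[Formula for $\varphi$]\label{thm:formula}
Let $\nu\in\Sph$ and $o\in\R^2$.
\begin{enumerate}[label={\rm(\roman*)}]
\item (Rational misorientation) If $\Lambda\ne\{0\}$, then
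\begin{align*}
\varphi(\nu)=\max_{\xi\in W}\langle\xi,\nu\rangle\,,\qquad W:=\big\{\xi\in\Wv\colon\langle\xi,iv(c)\rangle\le w(c)\text{ for all elementary chains }c\big\}\,.
\end{align*}
Moreover, $|\mu_T(\nu,o)-T\varphi(\nu)|\le C$, where $C$ depends only on $z^\pm$ and $\nu$.
\item (Irrational misorientation) If $\Lambda=\{0\}$, then $\varphi=\varphi_0$ and $|\mu_T(\nu,o)-T\varphi_0(\nu)|\le CT^{2/3}$ with a universal constant $C$.
\end{enumerate}
In particular, $\varphi$ is crystalline, that is, the support function of a polygon.
\end{Theorem}

The identity $\varphi=\varphi_0$ in (ii) is due to \cite{KZ}, and only the rate is new. For a sector $K$ and a rational misorientation, let $P_K$ be the closed convex hull of $\Lambda\cap K$ and put
\begin{align*}
\kappa_K(\nu)=\max\{\lambda>0\colon\nu\in\lambda P_K\}\ \text{ for }\nu\in K\,,\qquad \kappa_K(\nu)=0\ \text{ for }\nu\notin K\,.
\end{align*}
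The set $P_K$ is the Klein polygon of the open sector $K$. We refer to \cite{Karpenkov} for the relation of such polygons to continued fractions.

\begin{Theorem}[Properties of $\varphi$]\label{thm:properties}
\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item (Exceptional set) We have $\varphi\not\equiv\varphi_0$ if and only if $\Lambda\ne\{0\}$ and $U\ne\emptyset$.
\item (Size of the gain) In that case, for every $\delta>0$ and a constant $C_\delta$ depending only on $\delta$,
\begin{align*}
\frac1{\sqrt{2\Sigma}}\le\max_{\Sph}\,(\varphi_0-\varphi)\le\frac{\sqrt2\,\#U}{\sqrt\Sigma}\le C_\delta\,\Sigma^{-\frac12+\delta}\,.
\end{align*}
\item (Closed formula) If $\Lambda\ne\{0\}$ and $U=\{u\}$, then $u$ lies in a sector $K$ and $\varphi=\varphi_0-\kappa_K$.
\item (Parallel lattices) If $\Lambda^+=\Lambda^-$, then $\#U\le1$. We have $\varphi(\nu)=|e^{-i\theta^+}\nu|_\infty$ if $\nu$ lies in a sector which meets $U$, and $\varphi(\nu)=|e^{-i\theta^+}\nu|_1$ otherwise.
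\item (Optimal lower bound) If $\Lambda^+\ne\Lambda^-$, then $\varphi\ge\frac23\varphi_0$. Equality holds for some $z^\pm$ with $\Sigma=5$ and some $\nu\in\Sph$.
\end{enumerate}
\end{Theorem}

\begin{rem}[Scope of the closed formula]\label{rem:misfit}
Fix a rational misorientation, and let $\Delta$ be the lattice of all $a-a'$ with $a\in\Lambda^+$, $a'\in\Lambda^-$, and $\|a\|_+\equiv\|a'\|_-$ modulo $2$. The differences of oppositely charged atoms of $\cL^+$ and $\cL^-$ form a coset of $\Delta$, which we call the {\it misfit}, and $U$ is its intersection with $\Sph$. If $u,u'\in U$ are distinct, then $u-u'$ is one of finitely many vectors of $\Delta$, and it determines $u$ up to two choices. Hence $\#U\le1$ for all but finitely many misfits, and then $\varphi$ is given by (i) or (iii).
\end{rem}

\begin{rem}[An example]\label{rem:example}
Let $\theta^+=0$ and $e^{i\theta^-}=(3+4i)/5$, so that $\Lambda=(2+i)\Z[i]$ and $\Sigma=5$. Let $K$ be the sector between $(1,0)$ and $(3,4)$. By Remark~\ref{rem:misfit} there are misfits with $U=\{u\}\subset K$. The linear forms $\nu_2$ and $(4\nu_1-3\nu_2)/5$ take positive integer values on $\Lambda\cap K$, and both equal $1$ at $(2,1)$. Therefore $P_K=(2,1)+\overline K$, and $\kappa_K$ is the minimum of the two forms. For $\nu\in K$ we obtain
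\begin{align*}
\varphi_0(\nu)=\tfrac35(2\nu_1+\nu_2)\,,\qquad\varphi(\nu)=\tfrac25\max\{3\nu_1-\nu_2,\ \nu_1+3\nu_2\}\,.
\end{align*}
At $\nu=(2,1)$ these values are $3$ and $2$.
\end{rem}

\section{Proof of Main Results}\label{sec:3}

We first state the three propositions on which the proofs rely. Let $o_{\rm l}=o-\frac T2\nu^\perp$ and $o_{\rm r}=o+\frac T2\nu^\perp$.

\begin{prop}[Lower bound]\label{prop:lower}
There is a universal constant $C$ with the following property. If $X$ is admissible for $Q=Q^\nu_T(o)$, then there are $m\ge0$ pairwise distinct contacts $b_1,\dots,b_m$ such that, with $t^\pm(b_0):=o_{\rm l}$ and $s^\pm(b_{m+1}):=o_{\rm r}$,
\begin{align}\label{eq:lower}
E(X,Q)\ge\frac12\sum_\pm\Big(\sum_{j=1}^m|\pi^\pm(b_j)|+\sum_{j=0}^m\|s^\pm(b_{j+1})-t^\pm(b_j)\|_\pm\Big)-m-C\,.
\end{align}
\end{prop}

A chain is called {\it taut} if $v(c)\ne0$ and
\begin{align}\label{eq:taut}
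\sum_{l=j}^{j+k}w(b_l,b_{l+1})<w(b_j,b_{j+k+1})\qquad\text{for all }j\in\Z\,,\ k\ge1\,.
\end{align}
A {\it model pair} is either $(n,\varphi_0(n))$ with $n\in D$, or $(iv(c),w(c))$ with a taut chain $c$.

\begin{prop}[Upper bound]\label{prop:upper}
Let $\Lambda\ne\{0\}$, and let $(\nu^1,\omega_1)$, $(\nu^2,\omega_2)$ be model pairs with $\nu^1,\nu^2$ linearly independent. If $\nu=\lambda_1\nu^1+\lambda_2\nu^2\in\Sph$ with $\lambda_1,\lambda_2\ge0$, then $\mu_T(\nu,o)\le T(\lambda_1\omega_1+\lambda_2\omega_2)+C$, where $C$ is independent of $T$ and $o$.
\end{prop}

\begin{prop}[Cost of taut chains]\label{prop:twothirds}
If $\Lambda\neq\{0\}$ and $\Sigma>1$, then every taut chain satisfies $w(c)\ge\frac23\varphi_0(v(c))$.
\end{prop}

We also need the configuration which equals $\cL^\pm$ on $\{\pm\langle x-o,\nu\rangle\ge10\}$ and is empty in between. Each lattice line leaving one of these half-planes carries one missing bond. So the energy above a segment of length $r$ of the interface is $r\varphi_0(\nu)+O(1)$, and
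\begin{align}\label{eq:vacuum}
\mu_T(\nu,o)\le T\varphi_0(\nu)+C
\end{align}
with a universal constant $C$.

\subsection{The formula for the density}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
In Steps~1 and~2 we assume $\Lambda\ne\{0\}$ and write $H(\nu)=\max_{\xi\in W}\langle\xi,\nu\rangle$.

\noindent{\bf Step 1:} {\it Lower bound in {\rm(i)}.} We apply Proposition~\ref{prop:lower} to a minimizer. If $m=0$, then $\mu_T\ge T\varphi_0(\nu)-C\ge TH(\nu)-C$. Otherwise we choose $v\in\Lambda$ with $|v-T\nu^\perp|\le\sqrt\Sigma$ and extend $b_1,\dots,b_m$ to a chain $c$ with period $v$. By \eqref{eq:lower} and the triangle inequality, $\mu_T\ge w(c)-C$. Lemma~\ref{lem:elementary} gives $w(c)\ge\langle\xi,iv\rangle\ge T\langle\xi,\nu\rangle-C$ for all $\xi\in W$. Thus $\mu_T\ge TH(\nu)-C$.

\noindent{\bf Step 2:} {\it Upper bound in {\rm(i)}.} For $\delta\ge0$ we consider the polygon
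\begin{align}\label{eq:Wdelta}
W_\delta=\{\xi\in\Wv\colon\langle\xi,iv(c)\rangle\le w(c)+\delta m(c)\text{ for all elementary chains }c\}\,.
\end{align}
Costs are positive by Lemma~\ref{lem:geometry}(iii), so $0$ is an interior point of $W_\delta$. Let $\delta>0$, and let $\xi_\delta$ be a vertex of $W_\delta$ which maximizes $\langle\cdot,\nu\rangle$. Then $\nu=\lambda_1\nu^1+\lambda_2\nu^2$ with $\lambda_1,\lambda_2\ge0$, where $\nu^1,\nu^2$ are linearly independent normals of constraints which hold with equality at $\xi_\delta$. Each of them is either a vector $n\in D$ or of the form $iv(c)$.

In the second case $c$ is taut. Indeed, suppose that \eqref{eq:taut} fails for some $j$ and $k$. Regard $c$ as a chain with $Nm(c)>k$ contacts and period $Nv(c)$, and delete $b_{j+1},\dots,b_{j+k}$ in each period. The resulting chain $c'$ satisfies
\begin{align*}
w(c')+\delta m(c')<N\big(w(c)+\delta m(c)\big)=\langle\xi_\delta,iv(c')\rangle\,,
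\end{align*}
which contradicts Lemma~\ref{lem:elementary}.

We have thus found model pairs with $\lambda_1\omega_1+\lambda_2\omega_2\le\langle\xi_\delta,\nu\rangle$. As there are finitely many constraints, the same two pairs occur along a sequence $\delta\to0$. Since $W_\delta$ decreases to $W$, they satisfy
\begin{align}\label{eq:decomposition}
\nu=\lambda_1\nu^1+\lambda_2\nu^2\,,\qquad\lambda_1\omega_1+\lambda_2\omega_2\le H(\nu)\,.
\end{align}
Proposition~\ref{prop:upper} now yields $\mu_T\le TH(\nu)+C$, and (i) follows.

\noindent{\bf Step 3:} {\it Proof of {\rm(ii)}.} Let $\Lambda=\{0\}$, and apply Proposition~\ref{prop:lower} to a minimizer. By the triangle inequality, $\mu_T\ge T\varphi_0(\nu)-m-C$. In view of \eqref{eq:vacuum}, it suffices to show $m\le CT^{2/3}$. We use the rigidity of quadrilaterals, as in \cite{FKS} and \cite[Lemma~7.2]{KZ}.

Let $R\ge4$. The vectors $a=x_{j+1}-x_j\in\Lambda^+$ and $a'=y_{j+1}-y_j\in\Lambda^-$ do not both vanish. Hence $u(b_{j+1})-u(b_j)=a-a'\ne0$. This difference determines $u(b_j)$ up to two choices, and $u(b_j)$ determines $b_j$. Since $|a-a'|\le2$, at most $CR^2$ indices satisfy $|x_{j+1}-x_j|\le R$. Each of the other indices in $\{1,\dots,m-1\}$ satisfies $\|s^+(b_{j+1})-t^+(b_j)\|_+\ge R/2$. By \eqref{eq:lower}, \eqref{eq:vacuum}, and $|\pi^\pm|\ge1$, there are at most $CT/R$ of these. The choice $R=T^{1/3}$ concludes the proof.
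\end{proof}

\subsection{Properties of the density}

\begin{proof}[Proof of Theorem~\ref{thm:properties}]
If $\Lambda=\{0\}$ or $U=\emptyset$, then $\varphi=\varphi_0$ by Theorem~\ref{thm:formula}, and there is nothing more to prove. We therefore assume $\Lambda\ne\{0\}$ and fix a contact $b$ with direction $u$.

\noindent{\bf Step 1:} {\it Proof of {\rm(i)} and of the lower bound in {\rm(ii)}.} Let $\mathcal N$ be the list of all $n\in D^+$ and all $n\in D^-$ with $\langle n,u\rangle>0$, with repetitions if $D^+=D^-$. The steps of $\pi^+(b)$ and $\pi^-(b)$ are the vectors $n^\perp$, $n\in\mathcal N$. For $h\in\Lambda$, let $c_h$ be the chain $b_j=b+jh^\perp$, so that $iv(c_h)=h$. For $a\in\Z$, the number $1+|a-1|$ equals $|a|$ if $a\ge1$ and $|a|+2$ if $a\le0$. Hence \eqref{eq:cost} gives
\begin{align}\label{eq:single}
w(c_h)=\varphi_0(h)-1+\#\{n\in\mathcal N\colon\langle n,h\rangle\le0\}\,.
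\end{align}
Let $K$ be a sector with $u\in\overline K$. All $n\in\mathcal N$ have positive scalar product with the vectors of $K$. So Theorem~\ref{thm:formula} and Lemma~\ref{lem:elementary} yield $\varphi(h)\le\varphi_0(h)-1$ for $h\in\Lambda\cap K$. We conclude by choosing $h$ on the bisector of $K$ with $|h|\le\sqrt{2\Sigma}$.

\noindent{\bf Step 2:} {\it Upper bounds in {\rm(ii)}.} An elementary chain with period $v\ne0$ satisfies $w(c)\ge\varphi_0(v)-\#U$ and $\varphi_0(v)\ge|v|\ge\sqrt\Sigma$. Thus $W\supset\max\{0,1-\#U/\sqrt\Sigma\}\,\Wv$. Since $\varphi_0\le\sqrt2$ on $\Sph$, the second inequality follows.

The last inequality is the classical bound for lattice points on a circle. By \eqref{eq:CSL}, the points $\zeta=e^{-i\theta^-}\bar\alpha u'$, $u'\in U$, satisfy $|\zeta|^2=\Sigma$ and have differences in $\Z[i]$. Suppose that $\zeta_0,\zeta_0+d_1,\zeta_0+d_2$ are three of them. Then $2\langle\zeta_0,d_k\rangle=-|d_k|^2$ for $k=1,2$. By Cramer's rule, $q\zeta_0\in\Z[i]$ for $q=2|\det(d_1,d_2)|\in[2,8\Sigma]$. All the points $q\zeta$ are therefore Gaussian integers of norm $q^2\Sigma\le64\Sigma^3$. An integer $N$ has $O_\delta(N^\delta)$ representations as a sum of two squares \cite[Theorem~338]{HardyWright}, and so $\#U\le C_\delta\Sigma^\delta$.

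\noindent{\bf Step 3:} {\it Proof of {\rm(iii)}.} By Lemma~\ref{lem:geometry}(iii) we have $u\notin D$. So $\mathcal N$ has four entries, and $u$ lies in the sector $K=\{\nu\colon\langle n,\nu\rangle>0\text{ for all }n\in\mathcal N\}$. Put $\xi_0=\frac12\sum_{n\in\mathcal N}n$ and $Z=\sum_{n\in\mathcal N}[0,1]n$. Then $\Wv=\xi_0-Z$, and $\varphi_0=\langle\xi_0,\cdot\rangle$ on $K$. Every elementary chain is a translate of some $c_h$. By \eqref{eq:single} and Lemma~\ref{lem:elementary},
\begin{align*}
W=\xi_0-Z'\,,\qquad Z'=\{\eta\in Z\colon\langle\eta,\cdot\rangle\ge1\text{ on }P_K\}\,.
\end{align*}
Note that, by integrality, $\langle n,\cdot\rangle\ge1$ on $P_K$ for all $n\in\mathcal N$.

If $\nu\notin K$, let $\eta$ be the sum of all $n\in\mathcal N$ with $\langle n,\nu\rangle\le0$. This sum is not empty, so $\eta\in Z'$. As $\langle\xi_0-\eta,\nu\rangle=\varphi_0(\nu)$, we get $\varphi(\nu)=\varphi_0(\nu)$.

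If $\nu\in K$, then every $\eta\in Z'$ satisfies $\langle\eta,\nu\rangle\ge\kappa_K(\nu)$. The ray spanned by $\nu$ meets $P_K$ first at $p=\nu/\kappa_K(\nu)$ and then enters its interior. A supporting line at $p$ therefore provides $\eta$ with $\langle\eta,\cdot\rangle\ge1$ on $P_K$ and $\langle\eta,p\rangle=1$. As $\langle\eta,\cdot\rangle\ge0$ on $K$, we can write $\eta=\sum_{n\in\mathcal N}a_nn$ with $a_n\ge0$. Then $\sum a_n\le\langle\eta,p\rangle=1$, so that $\eta\in Z'$. Since $\langle\eta,\nu\rangle=\kappa_K(\nu)$, we obtain (iii).

\noindent{\bf Step 4:} {\it Proof of {\rm(iv)}.} If $\Lambda^+=\Lambda^-$, then each $x\in\cL^+$ belongs to a contact of every direction in $U$. If $\#U\geq2$, Lemma~\ref{lem:geometry}(ii) would give $\cL^+\subset\cL^-$, which is excluded. So (iii) applies. In lattice coordinates in which $K=(0,\infty)^2$ we have $P_K=[1,\infty)^2$, and hence $\kappa_K(\nu)=\min\{\nu_1,\nu_2\}$ on $K$.

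\noindent{\bf Step 5:} {\it Proof of {\rm(v)}.} By \eqref{eq:decomposition} and Proposition~\ref{prop:twothirds},
\begin{align*}
\varphi(\nu)\ge\lambda_1\omega_1+\lambda_2\omega_2\ge\tfrac23\big(\lambda_1\varphi_0(\nu^1)+\lambda_2\varphi_0(\nu^2)\big)\ge\tfrac23\varphi_0(\nu)\,.
\end{align*}
Equality occurs in Remark~\ref{rem:example}.
\end{proof}

\section{Auxiliary Results}\label{sec:4}

We call $a\in\R$ an {\it angle of $D^\pm$} if $e^{ia}\in D^\pm$. The {\it excess} of a finite dual path $\gamma$ is its length minus the $\|\cdot\|_\pm$-distance of its end points. If $N_1,\dots,N_4$ count its steps in the four directions, taken in cyclic order, then
\begin{align}\label{eq:excess}
\exc(\gamma)=2\min\{N_1,N_3\}+2\min\{N_2,N_4\}\,.
\end{align}
Hence the excess is even, and it does not increase when we pass to a subpath.

\begin{lem}[Elementary geometry]\label{lem:geometry}
The following statements hold, also with the two lattices exchanged.
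\begin{enumerate}[label={\rm(\roman*)}]
\item The bond graph of $X\in\cX$ is plane and bipartite, and two bonds at an atom enclose an angle of at least $\frac\pi2$. Thus $\deg x\le4$, with right angles in case of equality, and every $4$-cycle is a square.
\item An atom which is bonded to two atoms of $\cL^+$ belongs to $\cL^+$.
\item If a contact $b=(x,y)$ satisfies $u(b)\in D^+$, then $y\in\cL^+\cap\cL^-$, $D^+\subset U$, and $D^+\cap D^-=\emptyset$. In particular, $w(b,b')\ge\frac12$ for all contacts $b,b'$.
\item If $b\ne b'$ and $|\pi^+(b)|=|\pi^+(b')|=2$, then $\pi^+(b)$ and $\pi^+(b')$ have different middle vertices.
\item If $u(b)=e^{i\beta}$, then the steps of $\pi^+(b)$ are given by the angles of $D^+$ in $(\beta-\pi,\beta)$. If in addition $u(b')=e^{i\beta'}$ with $|\beta'-\beta|\le\pi$, and an angle of $D^+$ lies strictly between $\beta$ and $\beta'$, then a step of $\pi^+(b)$ is opposite to a step of $\pi^+(b')$.
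\end{enumerate}
\end{lem}

\begin{proof}
Crossing bonds would have two end points at distance less than $1$. Two neighbors of an atom have equal charges, and thus distance at least $\sqrt2$. This gives (i). In (ii), the two atoms of $\cL^+$ have distance $\sqrt2$ or $2$. All points at distance $1$ from both are lattice sites of the opposite charge. In (iii), $y=x-u(b)$ is a site of $\cL^+$ with the correct charge, and $(y+n,y)$ is a contact for each $n\in D^+$. Two different charged lattices with a common atom are not parallel. Therefore $|\pi^+(b)|+|\pi^-(b)|\ge3$ for every contact.

For (iv), suppose that $b=(x,y)$ and $b'=(x',y')$ have the same middle vertex $p$. Then $x,x'$ are corners, and $y,y'$ are interior points, of the square of $\cL^+$ with center $p$. Hence $|y-y'|\in\{0,1\}$. If $y=y'$, then $x\ne x'$, and (ii) gives $y\in\cL^+$, which is impossible. If $|y-y'|=1$, then $x,x'$ have opposite charges and $|x-x'|=1$. So $x,y,y',x'$ is a rhombus and $u(b)=u(b')$. This forces $p-x=p-x'$, a contradiction.

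The first part of (v) is the definition of $\pi^+(b)$. If $\beta<a<\beta'$, then $a-\pi\in(\beta-\pi,\beta)$ and $a\in(\beta'-\pi,\beta')$. The case $\beta'<a<\beta$ is symmetric.
\end{proof}

\begin{lem}[Reduction to elementary chains]\label{lem:elementary}
Let $\Lambda\ne\{0\}$, $\delta\ge0$, and $\xi\in W_\delta$, see \eqref{eq:Wdelta}. Then $\langle\xi,iv(c)\rangle\le w(c)+\delta m(c)$ for every chain $c$.
\end{lem}

\begin{proof}
We use induction on $2w(c)\in\N$. For elementary chains there is nothing to prove. Suppose that $u(b_j)=u(b_k)$ with $1\le j<k\le m$. Then $b_k=b_j+g$ with $g\in\Lambda$. We split $c$ into the chain generated by $b_j,\dots,b_{k-1}$ with period $g$ and the chain generated by $b_k,\dots,b_{j+m-1}$ with period $v-g$. Periods, costs, and numbers of contacts add up, and both new costs are positive. So the induction hypothesis applies.

Suppose next that $d=x_{j+1}-x_j$ satisfies $|d|>10\Sigma$. Write $d=\lambda n+\lambda'n'$, where $n,n'\in D$ span a sector and $\lambda\ge\lambda'\ge0$. Then $\lambda\ge5\Sigma$. Put $g=\Sigma n\in\Lambda$ and $d^\pm=s^\pm(b_{j+1})-t^\pm(b_j)$, and note that $|d^\pm-d|\le2+\sqrt2<4$. Let $e\in D^\pm$ with $\langle n,e\rangle>0$. Then $\langle n',e\rangle\ge0$, and $\langle g,e\rangle\ge1$ by integrality. Thus
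\begin{align*}
\langle d^\pm,e\rangle\ge5\langle g,e\rangle-4\ge\langle g,e\rangle\,.
\end{align*}
It follows that $\|d^\pm-g\|_\pm=\|d^\pm\|_\pm-\|g\|_\pm$. Hence the chain generated by $b_{j-m+1},\dots,b_j$ with period $v-g$ has cost $w(c)-\varphi_0(g)$. We apply the induction hypothesis to it and add the inequality $\langle\xi,ig\rangle\le\varphi_0(g)$.
\end{proof}

A {\it tile} is a convex polygon $F$ whose boundary is subdivided into $\#F$ edges of length $1$, such that the vertices of this subdivision carry alternating charges and have interior angles in $[\frac\pi2,\pi]$. The energy bound in the next lemma is a discrete Gauss--Bonnet argument in the spirit of \cite{DeLucaFriesecke}.

\begin{lem}[Tilings]\label{lem:tiling}
Consider a locally finite family of tiles with disjoint interiors which covers $\R^2$. Suppose that each edge of a tile, with its charges, is also an edge of a second tile. Then the vertices form a configuration $X\in\cX$. If the tiling is periodic in one direction, with finitely many non-square tiles per period, then the energy of $X$ per period is at most $\frac12\sum_F(\#F-4)$, where the sum runs over one period.
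\end{lem}

\begin{proof}
The two tiles at an edge cover a neighborhood of its relative interior. Hence a vertex is a vertex of each tile which contains it. Going around the vertex, we see that all these tiles give it the same charge.

\noindent{\bf Step 1:} {\it Vertices of one tile.} Two vertices of a tile split its boundary into two arcs, and one of the arcs turns by at most $\pi$. Its edges have angles $a_1\le\dots\le a_k\le a_1+\pi$ with increments at most $\frac\pi2$. The vector $e^{ia_1}+e^{ia_k}$ has nonnegative scalar product with every $e^{ia_l}$. So deleting the first and the last edge does not increase the distance of the end points. Repeating this, we find that the distance is at least $1$ if $k$ is odd, and at least $\sqrt2$ if $k$ is even. In particular, a vertex has distance at least $\sqrt3/2$ from each edge of the tile which does not contain it.

\noindent{\bf Step 2:} {\it Arbitrary vertices.} By Step~1, it suffices to show that vertices $x\ne x'$ with $|x-x'|<\sqrt2$ lie in a common tile. Suppose not. Choose tiles $F,F'$ which meet $[x;x']$ in nondegenerate segments $[x;p]$ and $[p';x']$, respectively. Then $p\ne x'$, and $p$ lies on an edge of $F$ which does not contain $x$. Thus $|x-p|\ge\sqrt3/2$, and likewise $|x'-p'|\ge\sqrt3/2$. The two segments therefore overlap in a set of positive length. As $F\ne F'$, they lie in the boundaries of the tiles, and so each of them is an edge. Then the vertex $p$ lies in the relative interior of the edge $[p';x']$, a contradiction.

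\noindent{\bf Step 3:} {\it Energy.} Give a corner of a tile with interior angle $\vartheta$ the weight $\frac2\pi\vartheta-1$. All edges of tiles are bonds, so the weights at a vertex $x$ add up to at least $4-\deg x$. The weights of a tile $F$ add up to $\#F-4$.
\end{proof}

\section{Cell Formula I: From configurations to contacts}\label{sec:5}

We use two standard consequences of the Jordan curve theorem. Let $G,G_1,G_2$ be disjoint connected subgraphs of a finite plane graph. The edges attached to $G$ inside one of its faces are cyclically ordered by the boundary walk of that face.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item The edges from $G$ to $G_1$ do not interlace with the edges from $G$ to $G_2$.
\item The edges between $G$ and $G_1$ have the same cyclic order counterclockwise around $G$ as clockwise around $G_1$.
\end{enumerate}
Both follow by contracting spanning trees of the subgraphs to points.

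\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Atoms outside the closure of $Q^\nu_{T+10}(o)$ do not affect $E(X,Q)$, and we discard them.

\noindent{\bf Step 1:} {\it The two grains.} Consider the largest subset of $X\cap\cL^\pm$ in which every atom has at least two neighbors. It contains all lattice squares prescribed by the boundary conditions. So one of its connected components, which we call $M^\pm$, contains all prescribed atoms of $\cL^\pm$, apart from a bounded number near the corners of the boundary layer. An {\it outgoing bond} of $M^\pm$ is a bond $\{x,a\}$ with $x\in M^\pm$ and $a\notin M^\pm$. We denote by $\pi(x,a)$ the set of sides of the cell of $x$ which face $a$. We claim:
\begin{enumerate}[label={\rm(\alph*)}]
\item $M^+\cap M^-=\emptyset$.
\item An atom outside $M^\pm$ has at most one neighbor in $M^\pm$.
\item Let $\{x,a\}$ and $\{x',a'\}$ be outgoing bonds of $M^\pm$ such that $a,a'$ are bonded. Then $a,a'\notin\cL^\pm$, and $\pi(x,a)$, $\pi(x',a')$ contain sides with opposite outer normals.
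\end{enumerate}
An atom of $M^+\cap M^-$ has either a neighbor in $M^+\cap M^-$ or four neighbors at right angles. In both cases $\cL^+=\cL^-$, which proves (a). Item (b) follows from Lemma~\ref{lem:geometry}(ii) and maximality.

In (c), if one of $a,a'$ belonged to $\cL^\pm$, then so would the other by Lemma~\ref{lem:geometry}(ii), and both could be added to $M^\pm$. So $a-x$ and $a'-x'$ lie in open quadrants of $\Lambda^\pm$, and we have to show that these quadrants are different. If they agree, then the lattice coordinates of $x'-x$ differ from those of the unit vector $a'-a$ by less than $1$. As $x,x'$ have opposite charges, we get $|x-x'|=1$. Then $x,a,a',x'$ is a square and $a\in\cL^\pm$, a contradiction.

\noindent{\bf Step 2:} {\it Contours.} A side of the cell of $x\in M^+$ with outer normal $n$ is called {\it free} if $x+n\notin M^+$. We denote it by $(x,n)$ and orient it counterclockwise around $x$. Walk along a face of the bond graph of $M^+$ with $M^+$ on the left, and list the free sides in the order in which the missing bonds are passed. The successor of $(x,n)$ is the first of
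\begin{align*}
(x,in)\,,\qquad(x+in,n)\,,\qquad(x+in+n,-in)
\end{align*}
which is a free side. Each of these starts where $(x,n)$ ends. So we obtain closed dual paths, the {\it contours} of $M^+$, and every free side occurs exactly once. For $M^-$ we proceed in the same way with the opposite orientation. Let $P^\pm$ be the total length of the contours of $M^\pm$.

Let $\{x,a\}$ be an outgoing bond. If $\langle n,a-x\rangle>0$, then the site $x+n$ has the charge of $a$ and distance less than $\sqrt2$ from $a$. Hence $x+n\notin M^\pm$, and $\pi(x,a)$ is a subpath of a contour. Different outgoing bonds give subpaths without a common step. Indeed, an atom with two outgoing bonds has degree four, so these bonds point in two different lattice directions. The subpaths occur along a contour in the cyclic order of the bonds.

By the boundary conditions, the outer contour of $M^\pm$ contains an arc $\gamma^\pm_{\rm ext}$ which runs along $\partial Q^\nu_{T+10}(o)$ and has the following properties. Its end points are at bounded distance from $o_{\rm r}$ and $o_{\rm l}$, all outgoing bonds along it end in $\cL^\pm\setminus M^\mp$, and
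\begin{align}\label{eq:outside}
\sum_{x\in X\setminus Q}(4-\deg x)\le|\gamma^+_{\rm ext}|+|\gamma^-_{\rm ext}|+C\,.
\end{align}
The rest $\gamma^\pm$ of the outer contour leads from near $o_{\rm l}$ to near $o_{\rm r}$. We add one auxiliary curved edge from $M^+$ to $M^-$, which passes around the outside of the cube and is attached along $\gamma^+_{\rm ext}$ and $\gamma^-_{\rm ext}$. It is not counted in any degree.

Let $b_1,\dots,b_m$ be the bonds between $M^+$ and $M^-$. They are contacts. By (P2), applied to them and to the auxiliary edge, we can number them so that $\pi^\pm(b_1),\dots,\pi^\pm(b_m)$ occur in this order along $\gamma^\pm$ for both signs. Removing these subpaths leaves $m+1$ paths $\gamma^\pm_0,\dots,\gamma^\pm_m$.

\noindent{\bf Step 3:} {\it The remaining atoms.} Let $Y$ be a connected component of $X\setminus(M^+\cup M^-)$. Suppose that it has $n_Y$ atoms, $e_Y$ internal bonds, and $k_Y$ bonds to $M^+\cup M^-$. Because of the auxiliary edge, $M^+\cup M^-$ lies in a single face $f_0$ of $Y$. Let $|f|$ be the length of the boundary walk of a face $f$ of $Y$. All faces other than $f_0$ satisfy $|f|\ge4$, so Euler's formula gives
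\begin{align*}
4n_Y-2e_Y=8+\sum_f(|f|-4)\ge4+|f_0|\,.
\end{align*}
Assume $k_Y\ge3$. The $k_Y$ bonds cut the boundary walk of $f_0$ into $k_Y$ arcs. By (P1), for all but at most two arcs the bonds at the two ends lead to the same grain. By (b), such an arc has length at least $1$. If its length equals $1$, we call its two bonds a {\it critical pair}. With $N_Y$ the number of critical pairs, we obtain $|f_0|\ge2(k_Y-2)-N_Y$, and hence
\begin{align*}
4n_Y-2e_Y-2k_Y\ge-N_Y\,.
\end{align*}
For $k_Y\le2$ this holds with $N_Y=0$. Let $N^\pm$ be the total number of critical pairs attached to $M^\pm$. Summing over all components, we find
\begin{align}\label{eq:count}
\sum_{x\in X}(4-\deg x)=P^++P^--2m+\sum_Y(4n_Y-2e_Y-2k_Y)\ge\sum_\pm(P^\pm-N^\pm)-2m\,.
\end{align}

\noindent{\bf Step 4:} {\it Detours pay for critical pairs.} Consider a critical pair attached to $M^+$. Its two bonds lie in the same face of $M^+$, so their subpaths belong to the same contour. By (c) they are not on $\gamma^+_{\rm ext}$. By (P1) they are not separated by the edges to $M^-$, the auxiliary edge included. Hence both subpaths lie in the same $\gamma_j^+$ or in the same inner contour. By (c), they contain opposite steps.

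Every step belongs to at most one outgoing bond, and every outgoing bond belongs to at most two critical pairs. By \eqref{eq:excess}, the number of critical pairs on any one of these paths is therefore at most its excess. The same holds for $M^-$. Consequently,
\begin{align*}
P^\pm-N^\pm\ge|\gamma^\pm_{\rm ext}|+\sum_{j=1}^m|\pi^\pm(b_j)|+\sum_{j=0}^m\big(|\gamma_j^\pm|-\exc(\gamma_j^\pm)\big)\,.
\end{align*}
The $j$-th term of the last sum equals $\|s^\pm(b_{j+1})-t^\pm(b_j)\|_\pm$, up to a bounded error for $j\in\{0,m\}$. Together with \eqref{eq:outside} and \eqref{eq:count}, this proves \eqref{eq:lower}.
\end{proof}

\section{Characterization of taut chains}\label{sec:6}

In this section $\Lambda\ne\{0\}$, and $c$ is a taut chain with $m$ contacts per period $v$. We join $t^\pm(b_j)$ to $s^\pm(b_{j+1})$ by a shortest dual path $\ell_j^\pm$, which we call a {\it link}. For the moment, the order of the steps in a link is arbitrary. Let $\gamma^\pm$ be the concatenation of all $\pi^\pm(b_j)$ and $\ell^\pm_j$. Let $\gamma^\pm_{j,k}$ be its part from $t^\pm(b_j)$ to $s^\pm(b_{j+k+1})$, which passes $k$ contacts. Since excesses are even, \eqref{eq:taut} is equivalent to
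\begin{align}\label{eq:taut2}
\exc(\gamma^+_{j,k})+\exc(\gamma^-_{j,k})\le2k-2\qquad\text{for all }j\in\Z\,,\ k\ge1\,.
\end{align}
This condition has two symmetries. We may reverse the chain and exchange the two lattices, or we may reverse the chain and reflect the plane.

\begin{lem}[Consecutive contacts]\label{lem:consecutive}
Let $b=(x,y)$ and $b'=(x',y')$ be consecutive contacts with links $\ell^\pm$. Write $u(b)=e^{i\beta}$ and $u(b')=e^{i\beta'}$ with $|\beta'-\beta|\le\pi$. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item $|\beta'-\beta|\le\frac\pi2$.
\item All steps of $\ell^\pm$ have angles in $[\beta-\pi,\beta]\cap[\beta'-\pi,\beta']$.
\item If $u(b)\in D^\pm$ or $u(b')\in D^\pm$, then $|\ell^\pm|\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
If (i) fails, then both $D^+$ and $D^-$ have an angle strictly between $\beta$ and $\beta'$. By Lemma~\ref{lem:geometry}(v), this contradicts \eqref{eq:taut2} for $k=2$. By \eqref{eq:taut2} for $k=1$, no step of $\ell^\pm$ is opposite to a step of $\pi^\pm(b)$ or $\pi^\pm(b')$. Together with (i) and Lemma~\ref{lem:geometry}(v), this gives (ii).

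In (iii) we may assume by symmetry that $u(b)\in D^+$. Then $y\in\cL^+\cap\cL^-$ and $\Sigma\ge5$ by Lemma~\ref{lem:geometry}(iii). We choose coordinates with $\Lambda^+=\Z^2$, $y=0$, $x=(0,1)$, and $\beta=\frac\pi2$. Suppose that $s^+(b')=t^+(b)=(\frac12,\frac12)$. The angle $\beta'\in[0,\pi]$ determines the first step of $\pi^+(b')$, and hence $x'$.

If $\beta'=\pi$, then $x'=(0,1)$ and $y'=(1,1)\in\Lambda$, which contradicts $\Sigma\ge5$.

If $\beta'\in[\frac\pi2,\pi)$, then $x'=(1,1)$ and $|y'|^2=3-2(\cos\beta'+\sin\beta')<5$. As $y'$ and $y$ have opposite charges, $|y'|^2$ is an odd sum of two squares, and so it equals $1$. Thus $\beta'=\frac\pi2$ and $y'=(1,0)\in\Lambda$, again a contradiction.

If $\beta'\in[0,\frac\pi2)$, then $x'=(1,0)$ and $|y'|^2=2-2\cos\beta'<2$. Now $y'$ and $y$ have equal charges, so $y'=y$ and $\beta'=0$. The side of the cell of $y\in\cL^-$ whose normal lies in $(0,\infty)^2$ is then both the last step of $\pi^-(b)$ and the first step of $\pi^-(b')$. Hence $\ell^-$ traverses this side backwards, which contradicts \eqref{eq:taut2} for $k=1$.
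\end{proof}

\begin{lem}[No self-intersections]\label{lem:simple}
The paths $\gamma^+$ and $\gamma^-$ are simple.
\end{lem}

\begin{proof}
By symmetry we only consider $\gamma^+$. Suppose that it has a closed subpath $\gamma'$ of positive length. If $\gamma'$ starts in the middle of some $\pi^+(b_j)$ and ends in the middle of some $\pi^+(b_l)$, then $b_j=b_l$ by Lemma~\ref{lem:geometry}(iv). In this case we move both ends of $\gamma'$ back by one step. So we may assume that at least one end of $\gamma'$ is not the middle of a path $\pi^+(b_j)$. By symmetry, let this be the initial point.

Let $k$ be the number of indices $j$ for which $\pi^+(b_j)$ contributes a step to $\gamma'$. We have $k\ge1$, as links are shortest paths. For each of these indices except the last, $\gamma'$ contains all of $\pi^+(b_j)$ and $\ell^+_j$. By Lemma~\ref{lem:consecutive}(iii), these have at least two steps together. Hence $\exc(\gamma')=|\gamma'|\ge2k-1$, which contradicts \eqref{eq:taut2}.
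\end{proof}

We now fix the order of the steps in the links, using the angles from Lemma~\ref{lem:consecutive}(ii). The steps of $\ell_j^-$ are ordered by increasing angle, and those of $\ell_j^+$ by decreasing angle. This choice is periodic, and it is preserved when we reverse the chain and exchange the lattices.

Next we define a walk $\sigma^-$ in $\cL^-$ which follows $\gamma^-$ on its right. Each step of $\gamma^-$ is a side of the cell of an atom on its right. For consecutive steps $d,d'\in D^-$, we join the two atoms by no edge if $\gamma^-$ turns right, by the edge $d$ if $d'=d$, and by the two edges $d,d'$ if $\gamma^-$ turns left. Equivalently, at each vertex of $\gamma^-$ the walk $\sigma^-$ crosses exactly the dual edges which leave $\gamma^-$ to the right. It is the concatenation of walks $\sigma_j^-$ from $y_j$ to $y_{j+1}$. In the same way we define the walk $\sigma^+$ on the left of $\gamma^+$, which consists of walks $\sigma_j^+$ from $x_j$ to $x_{j+1}$.

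\begin{lem}[Faces between contacts]\label{lem:faces}
The closed walk which goes from $x_j$ to $y_j$, along $\sigma_j^-$ to $y_{j+1}$, then to $x_{j+1}$, and back along $\sigma^+_j$ is the positively oriented boundary of a tile $F_j$. Let $\beta,\beta'$ be as in Lemma~\ref{lem:consecutive} for $b_j,b_{j+1}$. Let $\rho_j^-$ be the number of angles of $D^-$ in $(\beta-\pi,\beta')$, and let $\rho_j^+$ be the number of angles of $D^+$ in $(\beta',\beta+\pi)$. Then
\begin{align}\label{eq:faces}
|\sigma_j^\pm|=|\ell_j^\pm|+\rho_j^\pm\qquad\text{and}\qquad\frac12\sum_{j=1}^m(\#F_j-4)=w(c)\,.
\end{align}
\end{lem}

\begin{proof}
\noindent{\bf Step 1:} {\it The walk $\sigma_j^-$.} Let $r=|\ell_j^-|$, and let $a_1\le\dots\le a_r$ be the angles of the steps of $\ell_j^-$. The last step of $\pi^-(b_j)$ has angle $a_0\in(\beta-\pi,\beta-\frac\pi2]$. The first step of $\pi^-(b_{j+1})$ has angle $a_{r+1}\in[\beta'-\frac\pi2,\beta')$. By Lemma~\ref{lem:consecutive}(i),(ii), all differences $a_{l+1}-a_l$ lie in $[-\frac\pi2,\frac{3\pi}2)$, and the value $\pi$ is excluded by Lemma~\ref{lem:simple}. So they lie in $\{-\frac\pi2,0,\frac\pi2\}$, and they can be negative only for $l\in\{0,r\}$.

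By definition, $\sigma_j^-$ has, for $l=0,\dots,r$ in turn, one edge for each angle $a$ of $D^-$ with $a_l\le a\le a_{l+1}$. The angles of its edges are therefore nondecreasing and lie in $[\beta-\pi,\beta']$. They include every angle $a$ of $D^-$ with $a_0\le a\le a_{r+1}$, that is, every angle of $D^-$ in $(\beta-\pi,\beta')$. Their number is $r+1+\frac2\pi(a_{r+1}-a_0)=r+\rho_j^-$.

\noindent{\bf Step 2:} {\it Convexity.} By symmetry, the reversed walk $\sigma_j^+$ has $|\ell_j^+|+\rho_j^+$ edges. Their angles are nondecreasing, lie in $[\beta',\beta+\pi]$, and include every angle of $D^+$ in $(\beta',\beta+\pi)$. The edge from $x_j$ to $y_j$ has angle $\beta-\pi$, and the edge from $y_{j+1}$ to $x_{j+1}$ has angle $\beta'$. Along the closed walk the direction thus makes exactly one full turn, monotonically and in increments of at most $\frac\pi2$. Hence the walk bounds a convex polygon with interior angles in $[\frac\pi2,\pi]$. Its edges are bonds, so it is a tile.

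\noindent{\bf Step 3:} {\it Counting edges.} Write $u(b_j)=e^{i\beta_j}$ with $|\beta_{j+1}-\beta_j|\le\frac\pi2$ for all $j$. Then $\beta_{m+1}=\beta_1+2\pi q$ for some $q\in\Z$. By Lemma~\ref{lem:geometry}(v), $\rho_j^--|\pi^-(b_j)|$ is the signed number of angles of $D^-$ in $[\beta_j,\beta_{j+1})$. Similarly, $|\pi^+(b_j)|-\rho_j^+$ is the signed number of angles of $D^+$ in $(\beta_j,\beta_{j+1}]$. Both add up to $4q$ over a period. Therefore
\begin{align}\label{eq:L}
\sum_{j=1}^m\big(|\sigma_j^+|+|\sigma_j^-|\big)=\sum_{j=1}^m\sum_\pm\big(|\pi^\pm(b_j)|+|\ell_j^\pm|\big)=2w(c)+2m\,.
\end{align}
As $\#F_j=|\sigma_j^+|+|\sigma_j^-|+2$, this proves \eqref{eq:faces}.
\end{proof}

\begin{prop}[Realization of taut chains]\label{prop:realization}
There is a configuration $X\in\cX$ which coincides with $\cL^\pm$ wherever $\pm\langle x,iv\rangle$ is large enough, is $v$-periodic up to a reversal of all charges, and has energy at most $w(c)$ per period.
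\end{prop}

\begin{proof}
By Lemma~\ref{lem:simple}, each of the periodic paths $\gamma^\pm$ splits the plane into a left and a right component. Let $\Omega^+$ be the set of dual vertices of $\cL^+$ strictly to the left of $\gamma^+$. Let $\Omega^-$ be the set of dual vertices of $\cL^-$ strictly to the right of $\gamma^-$. Consider the locally finite family $\mathcal T$ of tiles which consists of all $F_j$ and of the unit squares of $\cL^\pm$ with center in $\Omega^\pm$. We add their positively oriented boundaries as formal sums of charged oriented edges, where opposite edges cancel.

The squares with center in $\Omega^-$ contribute $-\sigma^-$. Indeed, a side of such a square survives exactly if it crosses a dual edge from $\gamma^-$ to $\Omega^-$, and $\sigma^-$ traverses this side once in the opposite direction. Any other dual edge which leaves $\gamma^-$ to the right ends on $\gamma^-$ and arrives there from the right. So $\sigma^-$ crosses it twice, in opposite directions. In the same way, the squares with center in $\Omega^+$ contribute $\sigma^+$. The tiles $F_j$ contribute $\sigma^--\sigma^+$, since the contacts cancel.

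The total boundary thus vanishes. Hence $\sum_{F\in\mathcal T}\chi_F$ has zero distributional gradient and is constant almost everywhere. The paths $\gamma^\pm$ and the tiles $F_j$ lie in a strip parallel to $v$. Far to the left of this strip, $\mathcal T$ consists of the squares of $\cL^+$, and far to the right it consists of those of $\cL^-$. So the constant equals $1$. The tiles therefore cover the plane and have disjoint interiors. As the total boundary vanishes, each edge is shared with a second tile. The claim follows from Lemma~\ref{lem:tiling} and \eqref{eq:faces}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twothirds}]
As $\Sigma\ge5$, we have $D^+\cap D^-=\emptyset$, and $\Lambda$ contains no vector with length in $(0,2]$. Let $n_j=|\sigma_j^+|+|\sigma_j^-|=\#F_j-2$, which is even and at least $2$.

\noindent{\bf Step 1:} {\it Short faces.} We claim that if $n_j\le4$, then $n_j=4$ and, for one of the two signs, a step of $\pi^\pm(b_j)$ is opposite to a step of $\pi^\pm(b_{j+1})$. We use the notation of Lemma~\ref{lem:consecutive} and drop the index $j$.

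Suppose first that $\rho^+=0$. Then $\beta'-\beta=\frac\pi2$ and $u(b),u(b')\in D^+$. Hence $y'-y\in\Lambda$, $\rho^-=3$, and $|\ell^+|\ge1$. By \eqref{eq:faces} and $n\le4$, the walk $\sigma^-$ consists of three edges with consecutive directions in $D^-$. So $|y'-y|=1$, which is impossible. Thus $\rho^+\ge1$, and by symmetry $\rho^-\ge1$.

Suppose next that $|\sigma^+|=|\sigma^-|=2$. If $\sigma^+$ is straight, then $|x'-x|=2$. The angles of $F$ at $x$ and $x'$ are at least $\frac\pi2$, so the component of $y'-y$ in the direction of $x'-x$ is at least $2$. This forces $y'-y=x'-x$. The same holds if $\sigma^-$ is straight. If neither walk is straight, then the convex quadrilateral $x,y,y',x'$ has opposite sides of equal length, and again $y'-y=x'-x$. In all cases $\Lambda$ contains a vector of length $2$ or $\sqrt2$, which is impossible.

Up to symmetry, we are left with $|\sigma^+|=\rho^+=1$ and $|\ell^+|=0$. By Lemma~\ref{lem:consecutive}(iii), $u(b),u(b')\notin D^+$. So $F$ is not a square, and $n=4$. The interval $(\beta,\beta+\pi)$ contains two angles of $D^+$, while $(\beta',\beta+\pi)$ contains one. Hence an angle of $D^+$ lies strictly between $\beta$ and $\beta'$, and the claim follows from Lemma~\ref{lem:geometry}(v).

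\noindent{\bf Step 2:} {\it Conclusion.} Let $L=2w(c)+2m$ be the total length of one period of $\gamma^+$ and one period of $\gamma^-$, and let $e=L-2\varphi_0(v)$ be their total excess. Each contact belongs to two consecutive pairs. By Step~1 and \eqref{eq:excess}, at most $e$ indices per period satisfy $n_j=4$, and all others satisfy $n_j\ge6$. Now \eqref{eq:L} gives $L\ge6m-2e$. Therefore
\begin{align*}
w(c)=\frac L2-m\ge\frac{L-e}3=\frac23\varphi_0(v)\,,
\end{align*}
as claimed.
\end{proof}

\section{Cell Formula II: From taut chains to configurations}\label{sec:7}

It remains to join two periodic interfaces in a zigzag and to attain the boundary values. The construction is the usual one for proving convexity of a surface energy density, compare the proof of \cite[Theorem~2.5(iii)]{KZ}.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
\noindent{\bf Step 1:} {\it Flat interfaces.} For $k=1,2$ there is a configuration $X_k\in\cX$ with the following two properties. It coincides with $\cL^+$ to the left and with $\cL^-$ to the right of a strip of direction $(\nu^k)^\perp$. Its energy in any piece of the strip of length $r|\nu^k|$ is at most $r\omega_k+C$. For a taut chain this is Proposition~\ref{prop:realization}, and for $\nu^k\in D$ we take the configuration used for \eqref{eq:vacuum}. Translations by $2\Lambda$ preserve both charged lattices. Hence there is $R_0>0$ such that the strip can be placed within distance $R_0$ of any given line of this direction.

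\noindent{\bf Step 2:} {\it The zigzag.} If $\lambda_1\lambda_2=0$, let $\Pi=[o_{\rm l};o_{\rm r}]$. Otherwise we may assume $\langle\nu^1,\nu\rangle>0$. We let $\Pi$ be the polygonal line from $o_{\rm l}$ to $o_{\rm r}$ whose $2N+1$ sides are alternately
\begin{align*}
\frac{T\lambda_1}{N+1}(\nu^1)^\perp\qquad\text{and}\qquad\frac{T\lambda_2}N(\nu^2)^\perp\,,
\end{align*}
beginning and ending with the former. This line is simple. We fix $N$, independently of $T$ and $o$, so large that all of $\Pi$ except its end points lies in the interior of $Q^\nu_T(o)$. Up to translation and dilation, $\Pi$ does not depend on $T$ and $o$. Prolonged by two half-lines parallel to $\nu^\perp$, it splits the plane into a left and a right part.

\noindent{\bf Step 3:} {\it The competitor.} Put $\cL^+$ on the left part and $\cL^-$ on the right part. Within distance $R_0+2$ of each side of $\Pi$, use instead the translate of $X_1$ or $X_2$ from Step~1. Then remove all atoms within distance $R$ of a vertex of $\Pi$. In the two discs around $o_{\rm l}$ and $o_{\rm r}$, put back the atoms prescribed by the boundary conditions. Finally, discard all atoms outside the closure of $Q^\nu_{T+10}(o)$.

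We choose $R$ large in terms of $R_0$ and the shape of $\Pi$, and then let $T$ be large. Outside the discs, the neighborhoods of different sides then have distance at least $2$ from each other and from the boundary layer, and near its edges each neighborhood agrees with the surrounding lattice. So the resulting configuration $X$ is admissible. The atoms within distance $R+1$ of a vertex contribute at most $CNR^2$ to the energy. All other atoms of $Q_T^\nu(o)$ with a missing bond lie in the neighborhoods of the sides. By Step~1,
\begin{align*}
\mu_T(\nu,o)\le E(X,Q^\nu_T(o))\le T(\lambda_1\omega_1+\lambda_2\omega_2)+C\,.
\end{align*}
For the remaining bounded range of $T$, the estimate follows from \eqref{eq:vacuum} after enlarging $C$.
\end{proof}

\end{document}
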